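\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\FF{\mathscr F}
\def\MM{\mathscr M}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\sF{\mathsf F}
\def\sS{\mathsf S}
\def\sB{\mathsf B}
\def\sR{\mathsf R}
\def\sP{\mathsf P}
\def\Hilb{\mathrm{Hilb}}
\def\Sym{\mathrm{Sym}}
\def\Aut{\mathrm{Aut}}
\def\pt{\mathrm{pt}}
\def\rk{\operatorname{rk}}
\def\Gr{\operatorname{Gr}}
\def\tp{\tilde p}
\def\Ziv{\v{Z}ivanovi\'c}

\title{Floer-theoretic filtration on elliptic Hitchin systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

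\begin{document}

\begin{abstract}
We compute the ranks of the Floer-theoretic filtration of Ritter and {\Ziv} on the parabolic Higgs moduli spaces $\Hilb^n(T^*E)$, for all $n$, all slopes and all cohomological degrees, when the K\"ahler class is generic. The filtration jumps exactly at $1/n,\dots,1/2,1$, and the quotient at $1/m$ is counted by a regraded Fock space on the parts not divisible by $m$. We also show that the perversity of a class bounds the slope at which it can enter the filtration, and that in the top degree the Floer-theoretic and $P=W$ filtrations are opposite.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a Higgs moduli space $\M$ with a contracting $\C^*$-action carries three filtrations. The perverse, or $P=W$, filtration $P$ comes from the Hitchin map. The multiplicity filtration $\MM$ lives in the top degree, and orders the components of the nilpotent cone by multiplicity. The third one was defined by Ritter and {\Ziv} \cite{RZ1} as
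\[
\FF_\lambda=\ker\big(c_\lambda\colon H^*(\M;\K)\to HF^*(H_\lambda)\big).
\]
Here $\K$ is the Novikov field, $H_\lambda$ is a Hamiltonian of slope $\lambda$ with respect to the moment map, and $c_\lambda$ is the continuation map. If $\tau$ is a period of the circle action, $\FF_\tau$ means $\FF_\lambda$ for $\lambda$ slightly above $\tau$.

Szab\'o and {\Ziv} \cite{SZ}, continuing \cite{RZ2}, computed $\FF$ for the $2$-dimensional moduli spaces and compared it with $P$ and $\MM$. They asked for the corresponding picture in higher dimensions, and singled out the Hilbert schemes of the five parabolic surfaces $\M_\Gamma$, which are again Higgs moduli spaces \cite{Gro}. Since then, Minets and {\Ziv} \cite{MZ} have found the multiplicities for these Hilbert schemes. They discuss the three filtrations, and note numerical coincidences with $P$, in \cite[Section 5]{MZ}. {\Ziv} \cite{Z} has described $P$ on the top cohomology of $\Hilb^n(T^*\Sigma)$ by means of upward flows. To our knowledge, the full filtration $\FF$ has not been computed for any of these families. Below the top degree new Floer classes keep appearing as the slope grows, and index counts cannot tell whether an old class or a new one dies at a given period.

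In this article we solve that problem for $\Gamma=0$. Let $E$ be an elliptic curve and let
\[
Y_n=\Hilb^n(T^*E)\longrightarrow\Sym^n\C\cong\C^n
\]
be the corresponding rank $n$ parabolic Hitchin system, with $\C^*$ scaling the fibres of $T^*E=E\times\C$. Fix an $S^1$-invariant K\"ahler form $\omega$ with proper moment map. We assume throughout that $\omega$ is \textbf{generic}, meaning that it is injective on the lattice of spherical homology classes modulo torsion. For $n\ge2$ this lattice has rank two, so the condition is that one ratio of areas is irrational.

\begin{theorem}\label{main}
The Floer-theoretic filtration on $H^*(Y_n;\K)$ jumps exactly at $\lambda=\frac1n,\frac1{n-1},\dots,\frac12,1$. For every $m\ge1$, putting $d_k=k-1-\lfloor k/m\rfloor$, we have
\begin{equation}\label{product}
\sum_{n,d\ge0}\rk\big(H^d(Y_n)/\FF_{1/m}\big)\,x^ns^d
=\prod_{\substack{k\ge1\\ m\nmid k}}\frac{(1+x^ks^{2d_k+1})^2}{(1-x^ks^{2d_k})(1-x^ks^{2d_k+2})}.
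\end{equation}
\end{theorem}

The term $n=0$ is $1$ by convention. For $m>n$ the coefficient of $x^n$ is G\"ottsche's formula, and $m=1$ says that $\FF_1$ is everything.\footnote{In particular the unit enters at $\lambda=1$, as it does for $E\times\C$. The value $\lambda=2$ quoted in \cite{SZ} for weight-one actions does not apply to these spaces.} The specialized filtration on ordinary cohomology has the same ranks as $\FF$. The first cases are in Table~\ref{table}.

\begin{table}[H]
\begin{tabular}{|c|c|l|}
\hline
$n$&slopes&Poincar\'e polynomial of $H^*(Y_n)/\FF_\lambda$, divided by $(1+s)^2$\\
\hline\hline
2&$(0,1/2)$&$1+2s^2$\\
&$[1/2,1)$&$1+s^2$\\
\hline
3&$(0,1/3)$&$1+2s^2+2s^3+3s^4$\\
&$[1/3,1/2)$&$1+2s^2+2s^3+2s^4$\\
&$[1/2,1)$&$1+2s^2+s^4$\\
\hline
4&$(0,1/4)$&$1+2s^2+2s^3+5s^4+4s^5+5s^6$\\
&$[1/4,1/3)$&$1+2s^2+2s^3+5s^4+4s^5+4s^6$\\
&$[1/3,1/2)$&$1+2s^2+2s^3+5s^4+2s^5+3s^6$\\
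&$[1/2,1)$&$1+2s^2+2s^3+2s^4+s^6$\\
\hline
\end{tabular}
\caption{The space $Y_2$ is a free quotient of $T^*E\times\M^{PVI}$ by $E[2]$, and its rows agree with the invariant part of the Painlev\'e VI computation in \cite{SZ}.}\label{table}
\end{table}

Two features of the answer are invisible in dimension two. First, every fraction with denominator at most $n$ is an outer period, yet in $(0,1]$ only the unit fractions affect $\FF$. Second, the natural guess that a Nakajima monomial enters at the reciprocal of its largest part gives the right ranks in the top degree, but not in general. For instance, \eqref{product} shows that $\FF_\lambda\cap H^d(Y_n)=0$ whenever $\lambda<1$ and $d\le2n/3$.

Our second result relates $\FF$ to the $P=W$ filtration, indexed from $0$ to $2n$.

\begin{theorem}\label{comparison}
Let $r\ge1$. If $\lambda<1/r$, then $\FF_\lambda\cap P_{d-n+r}H^d(Y_n;\K)=0$ in every degree $d$. In the top degree the two filtrations are opposite:
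\[
H^{2n}(Y_n;\K)=P_{n+m-1}\oplus\FF_{1/m}\qquad\text{for all }m\ge1.
\]
\end{theorem}

The proofs view Floer groups as lattices in localized equivariant cohomology, an idea that we take from \cite{RZ3}, where there is one equivariant parameter. With two parameters the lattices become vector bundles on a projective line, and can be read off from the shift operator of \cite{Sei,OP,BMO,Iri} (Section~\ref{sec:Floer}). We describe this operator using theorems of Okounkov--Pandharipande \cite{OP} and Oberdieck--Pixton \cite{ObP} (Section~\ref{sec:shift}). That gives an upper bound for the rank of the continuation map across $1/m$. The main step, in Section~\ref{sec:computation}, is a pair of degenerations. One keeps only the joining term of Lehn's operator, and shows that the bound is attained by classes coming from $H^*(Y_n)$. The other keeps only the splitting term, and shows that these classes survive until $1/(m-1)$. We do not treat the four families with $\Gamma\ne0$.

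\section{Filtration from equivariant Floer theory}\label{sec:Floer}

We take $\C$ as the base field of $\K$, and suppress extensions of scalars. A slope is \emph{regular} if it is not of the form $j/k$ with $k\le n$. We write $\tau^\pm$ for regular slopes just above and below $\tau$, and $c_{\lambda,\lambda'}$ for the continuation map from slope $\lambda$ to slope $\lambda'$.

By \cite{Nak}, $\sF=\bigoplus_nH^*(Y_n)$ is the free supercommutative algebra on classes $p_k(\gamma)$, linear in $\gamma\in H^*(E)$, of weight $k\geq1$ and degree $2k-2+\deg\gamma$. Put $Y=Y_n$, $V=H^*(Y)$ and $N=\dim V$. The same operators identify $H^*_{\C^*}(Y)$ with $V[t]$, where $t$ is the tangent weight of $\C$.

A $\C^*$-fixed subscheme is a chain of divisors $D_0\supset D_1\supset\cdots$ on $E$. So the fixed components are $F_\nu=E^{\ell(\nu)}/\Aut(\nu)$, for partitions $\nu\vdash n$. Each part $k$ of $\nu$ contributes the tangent weights $1,\dots,k$ and $0,-1,\dots,1-k$. The Floer index of $F_\nu$ at a regular slope is $-2\sum_w\lfloor\lambda w\rfloor$, summed over the weights, which gives
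\[
\mu_\lambda(F_\nu)=2\sum_i(\nu_i-1-\lfloor\lambda\nu_i\rfloor).
\]
Thus $\bigoplus_\nu H^*(F_\nu)[-\mu_\lambda(F_\nu)]\cong V_\lambda$, where $V_\lambda$ denotes $V$ with the degree of $p_k(\gamma)$ lowered by $2\lfloor k\lambda\rfloor$.

We use Floer theory equivariant both for the circle action and for loop rotation, with parameters $t$ and $z$. The following statement collects all that we need from it.

\begin{theorem}[\cite{RZ1,RZ2,RZ3,LJ}]\label{Floerfacts}
For regular $\lambda>0$ there are finitely generated free graded $\K[t,z]$-complexes $C_\lambda$, and continuation maps $C_\lambda\to C_{\lambda'}$ for $\lambda<\lambda'$ that compose up to homotopy, with these properties.
\begin{enumerate}
\item Setting $t=z=0$ gives $HF^*(H_\lambda)$ and $c_{\lambda,\lambda'}$. Moreover $\rk HF^d(H_\lambda)\le\dim V_\lambda^d$.
\item The PSS and Seidel isomorphisms identify $H(C_{0^+})\to H(C_{1^+})$ with the shift operator $\sS$. This is the endomorphism of $V[t,z]$, of degree $2n$, that counts sections of the $Y$-bundle over $\C P^1$ associated with $\mathcal O(-1)$. The equivariant parameter of its target is $t-z$.
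\item Let $\tau\in\Q_{>0}$ lie outside $(\lambda,\lambda')$. Then $C_\lambda\to C_{\lambda'}$ becomes a quasi-isomorphism at $(t,z)=(\tau,1)$.
\end{enumerate}
\end{theorem}

Let us be precise about the sources. The two-parameter theory and (2) are constructed in \cite{LJ} for convex manifolds, and the theory for each circle in the two-torus is constructed in \cite{RZ3} for symplectic $\C^*$-manifolds. Convexity serves only to give a maximum principle. For $Y$ this is supplied by \cite{RZ1}, exactly as in \cite{RZ3}, since the Floer data at infinity are invariant and do not depend on the Borel parameter. We identify symplectic and algebraic curve counts as usual \cite{LT}. The inequality in (1) comes from the Morse--Bott complex of $\lambda H$, whose $1$-orbits are the fixed points. Part (3) is the localisation argument of \cite{RZ3} applied to the window $(\lambda,\lambda')$. Indeed, the cone is filtered by the Morse--Bott manifolds of orbits with periods in this window. If $\tau=a/b$, the circle of weight $(a,b)$ acts on each of them with finite stabilizers, so their localized equivariant cohomology vanishes. Our sign for $z$ is that of \cite{RZ3}, so that $\sS=t-z$ for the manifold $\C$.

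We now set $z=1$. Give $V(t)$ the degree function $\deg(f(t)v)=\deg_tf+j/2$ for $v\in V^j$, the degree of a sum of independent terms being the maximum. A \textbf{lattice} is a free $\K[t]$-submodule $\Lambda\subset V(t)$ of rank $N$ which is the sum of its even and odd parts. For $d\in\frac12\Z$, let $\Lambda^{\le d}$ consist of its elements of degree at most $d$ and of the same parity as $2d$, and put
\[
\overline\Lambda=\bigoplus_d\Lambda^{\le d}\big/\big(\Lambda^{\le d-1}+t\Lambda^{\le d-1}\big).
\]
The degree function extends $\Lambda$ to a vector bundle on the projective line, and the $\Lambda^{\le d}$ are the sections of its twists. By the Birkhoff--Grothendieck theorem, $\Lambda$ has an \textbf{adapted basis} $v_i$, meaning that $\deg\sum f_iv_i=\max\deg(f_iv_i)$ for all $f_i\in\K(t)$. Its image is a basis of $\overline\Lambda$. The multiset of degrees of the $v_i$ is the \textbf{type} of $\Lambda$. It carries the same information as the numbers $\dim\Lambda^{\le d}$.

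\begin{prop}\label{lattices}
Suppose that $\det\sS$ is a nonzero constant times a product of forms $t-\tau z$ with $\tau\in\Q\cap(0,1]$. For regular $0<\lambda\le1^+$, let $\Lambda_\lambda$ be the lattice that agrees with $\sS^{-1}V[t]$ at the roots $\tau<\lambda$, and with $V[t]$ at all other points. Then $HF^*(H_\lambda)\cong\overline\Lambda_\lambda$, and continuation maps are induced by inclusions. Moreover $HF^*(H_\lambda)\cong V_\lambda$ as graded vector spaces.
\end{prop}

\begin{proof}
Replace $C_\lambda$ by its minimal model $HF^*(H_\lambda)\otimes\K[t,z]$, which has rank at most $N$. The injective map $\sS$ factors through its cohomology. Hence the rank is $N$, the differential vanishes, and the inequalities in (1) are equalities. We obtain free modules
\[
V[t,z]\subset H(C_\lambda)\subset\sS^{-1}V[t,z].
\]
By (3), the factors $t-\tau z$ of $\det\sS$ with $\tau<\lambda$ divide the determinant of the first inclusion only, and the others divide that of the second only. So $H(C_\lambda)$ specializes to $\Lambda_\lambda$ at $z=1$. It also agrees with $V[t,z]$ at the prime $(z)$. Being free, it is the intersection of its localizations at primes of height one, and is therefore the Rees module $\bigoplus_d\Lambda_\lambda^{\le d}$. Reducing modulo $(t,z)$ gives $\overline\Lambda_\lambda$.
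\end{proof}

\section{Shift operator of the Hilbert scheme}\label{sec:shift}

\subsection{Quantum differential equation}
Let $\delta=c_1(\mathcal O^{[n]})$, and let $\eta$ be the divisor of subschemes meeting a fixed fibre of $T^*E$. The class of a rational curve is determined by its degrees $k,d$ against $\delta,\eta$ \cite[Section 2.3]{ObP}, and we record it by $q^kQ^d$. The coefficients of $\sS$ lie in the completed monoid ring of effective classes. This is a subring of $\C((q))[[Q]]$, and by genericity of $\omega$ it embeds into $\K$. Ranks do not change under field extension, so we may treat $q,Q$ as independent variables.

By \cite[Section 2.6]{ObP}, which builds on \cite{Leh,LL}, equivariant quantum multiplication by $\delta$ at $Q=0$ is
\begin{equation}\label{deltaq}
\delta_q=tK(q)+J+tL.
\end{equation}
The \textbf{joining} operator $J$ is the sum, over pairs of factors of a monomial, of the replacements $p_i(\alpha)p_j(\beta)\mapsto-ij\,p_{i+j}(\alpha\beta)$. The \textbf{splitting} operator $L$ and the operator $K$ are the derivations
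\[
Lp_k(\gamma)=\frac k2\sum_{i+j=k}p_ip_j(\Delta_*\gamma),\qquad
Kp_k(\gamma)=\Big(\frac{k^2}2\,\frac{(-q)^k+1}{(-q)^k-1}-\frac k2\,\frac{(-q)+1}{(-q)-1}\Big)p_k(\gamma),
\]
where $\Delta$ is the diagonal of $E$. Note that $K$ is holomorphic near the segment $[-1,0]$.

Let $M$ be the inverse fundamental solution of the quantum connection. It has constant term $1$, and
\begin{equation}\label{Meq}
q\partial_qM=(\delta\cup)M-M(\delta*),\qquad Q\partial_QM=(\eta\cup)M-M(\eta*).
\end{equation}
Put $W(t)=\iota^*M$, where $\iota^*$ is restriction to the fixed locus. The localization formula for shift operators \cite[Theorem 3.14]{Iri}, in which the loop parameter has the opposite sign, reads
\begin{equation}\label{Iritani}
W(t-1)\,\sS(t)=\sR(t)\,W(t),\qquad
\sR|_{F_\nu}=q^{\sum_i\binom{\nu_i}2}\prod_{(\rho,w)}\frac{\Gamma(\rho+wt)}{\Gamma(\rho+wt-w)}.
\end{equation}
The product runs over the Chern roots $\rho$ of the normal bundle of $F_\nu$, with their weights $w$.

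\subsection{Diagonal form}
Let $\sB$ be the algebra endomorphism of $\sF[t]$ given by
\[
\sB\,p_k(\gamma)=k^{-k}(kt-1)(kt-2)\cdots(kt-k)\,p_k(\gamma).
\]
Let $U(t)=U(q,t)$ solve $q\partial_qU=\delta_qU$ along $[-1,0)$, with $U=1$ at $q=-1$. It is entire in $t$ and invertible. Choose a field $\mathbb L$ containing both $\C((q))$ and the germs of holomorphic functions along $[-1,0)$, compatibly on the functions that are meromorphic near $[-1,0]$.

\begin{prop}\label{diagonal}
There is $G(t)=1+\sum_{d\ge1}G_dQ^d$, with $G_d$ a matrix over $\C((q))[t]$, such that
\[
\sS(t)=G(t-1)\,U(t-1)\,\sB\,U(t)^{-1}G(t)^{-1}
\]
as Taylor series over $\mathbb L[[Q]]$ at any complex value of $t$. In particular, the hypothesis of Proposition~\ref{lattices} holds.
\end{prop}

\begin{proof}
Write $M_0,W_0,\sS_0$ for the values at $Q=0$.

\emph{Step 1: removing $Q$.} Put $G=M^{-1}M_0$, so that $\sS=G(t-1)\sS_0G(t)^{-1}$ by \eqref{Iritani}. At $Q=0$ we have $\eta*=\eta\cup$, so $M_0$ commutes with $\eta\cup$. Therefore $Q\partial_QG=(\eta*)G-G(\eta\cup)$. This expresses $(d-\mathrm{ad}(\eta\cup))G_d$ polynomially through $t$ and the earlier coefficients. The operator $\eta\cup$ is nilpotent on $V[t]$, since $\eta$ is pulled back from $\Sym^nE$, where the action is trivial. So each $G_d$ is polynomial in $t$.

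\emph{Step 2: the point $q=-1$.} Fix a very general $t\in\C$. We claim that
\begin{equation}\label{atminusone}
W_0(t-1)\,\sB=\sR(t)\,W_0(t)\qquad\text{at }q=-1.
\end{equation}
All terms make sense with $E$ replaced by a disjoint union $\Sigma$ of affine lines, if we work equivariantly for independent scalings of the lines and expand in their weights $\varepsilon_1,\varepsilon_2,\dots$. The only change in \eqref{deltaq} is that $tK$ becomes $(t+\varepsilon)K$, where $\varepsilon=c_1(T\Sigma)$ multiplies the argument $\gamma$. For one line, \eqref{atminusone} is \cite[Theorem 1]{OP}, with $(a,b)=(-1,0)$ and $(t_1,t_2)=(t-1,\varepsilon_1)$, evaluated at $q=-1$. For several lines it follows by taking tensor products. We transfer it to $E$ by a universality argument in the style of \cite{EGL}.

A \emph{diagram} consists of a finite set $c$, a map $\{1,\dots,a\}\to c$, a surjection $\{1,\dots,b\}\to c$, and exponents $n_i\ge0$ for $i\in c$. It defines an operator $H^*(\Sigma^a)\to H^*(\Sigma^b)$: pull back to $\Sigma^c$, multiply the $i$-th factor by $\varepsilon^{n_i}$, and push forward. By the excess intersection formula, diagrams compose to diagrams, by a rule independent of $\Sigma$. Call an operator \emph{universal} if it is a formal linear combination of diagrams with coefficients independent of $\Sigma$. On $E$ such a sum is finite, because $\varepsilon=0$.

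A universal operator that vanishes for all unions of lines is zero. Indeed, among the diagrams occurring in it, choose one whose partition of the $a+b$ labels is finest, and place its blocks on distinct lines. Only diagrams with this same partition contribute to the resulting matrix entry, and they contribute distinct monomials in the $\varepsilon_i$.

The cohomologies of $\Hilb^n(\Sigma\times\C)$ and of its fixed locus are both identified with $\bigoplus_\nu H^*(\Sigma^{\ell(\nu)})^{\Aut(\nu)}$. So it suffices to show that all terms of \eqref{atminusone} are universal. This is clear for $\sB$ and $\delta_q$.

Over $\Sigma^{\ell(\nu)}$, the weight pieces of the universal quotient are structure sheaves of sums of diagonals. By Grothendieck--Riemann--Roch, $\delta$ and the Chern classes of the weight bundles restrict to universal polynomials in $\varepsilon$ and the diagonals. Hence $\sR$, and the action of $\delta\cup$ on the fixed locus, are universal. The same applies to the smooth nested Hilbert scheme $\Hilb^{n,n+1}$, whose fixed components are finite quotients of $\Sigma^{\ell(\nu)}$, $\nu\vdash n+1$. Localizing on it shows that $(\gamma,v)\mapsto p_1(\gamma)v$ is universal on the fixed loci. Lehn's relation $[[\delta\cup,p_1(1)],p_k(\gamma)]=-k\,p_{k+1}(\gamma)$ then gives the same for every $p_k$. Thus $\iota^*$ is universal.

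Finally, solve the first equation of \eqref{Meq} in the finite-dimensional algebra of universal operators modulo diagrams of large total exponent. The recursion requires $k-\mathrm{ad}(\delta\cup)$ to be invertible for $k\ge1$. This holds for very general $t$, as by homogeneity the eigenvalues of $\mathrm{ad}(\delta\cup)$ are proportional to $t$. The solution converges and continues to $q=-1$. By uniqueness it realizes $M_0$ for each $\Sigma$. This proves \eqref{atminusone}.

\emph{Step 3.} By \eqref{Iritani} and \eqref{atminusone}, $\sS_0$ continues to $q=-1$ and equals $\sB$ there. The weight of $\delta$ on $F_\nu$ is $-t\sum\binom{\nu_i}2$, so \eqref{Meq} and \eqref{Iritani} give $q\partial_q\sS_0=\delta_q(t-1)\sS_0-\sS_0\delta_q(t)$. Hence $\sS_0=U(t-1)\sB U(t)^{-1}$. Since $\sS_0$ is a polynomial in $t$, interpolation shows that its coefficients are holomorphic near $[-1,0]$, and the identity extends to all $t$.

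It follows that $\det\sS$ vanishes at the roots of $\det\sB$ to the same orders. The polynomial $\det\sB$ has degree $nN$, which is the degree of the homogeneous polynomial $\det\sS(t,z)$. So the latter has no further factors.
\end{proof}

\section{Degenerations and filtration computation}\label{sec:computation}

\subsection{Two degenerations}
Put $b_{k,\lambda}=\prod_{1\le j<k\lambda}(kt-j)$, and let $\sB_\lambda$ be the algebra endomorphism that multiplies $p_k(\gamma)$ by $b_{k,\lambda}$. Let $b=\det\sB$, and let $\mathcal G$ be the complex algebraic group of even $\C[t]$-linear automorphisms of $V[t]/(b)$. For a point $X$ of $\mathcal G$ over any field, the lattice
\[
\Lambda_\lambda(X)=V[t]+X\,\sB_\lambda^{-1}V[t]\ \subset\ b^{-1}V[t]
\]
is well defined. By Propositions~\ref{lattices} and~\ref{diagonal}, the Floer lattices are $\Lambda_\lambda(GU)$, and they have the same type as $\Lambda_\lambda(1)$. Let $N_m$ be the number of Nakajima monomials of weight $n$ with no part divisible by $m$.

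\begin{lm}\label{upper}
The continuation map across the slope $1/m$ has rank at most $N_m$.
\end{lm}

\begin{proof}
The equivariant map is a homogeneous matrix over $\K[t,z]$. So its rank at the origin is at most its rank at $(1/m,1)$. Its cokernel at $z=1$ is isomorphic, via $GU$, to $\sB_{(1/m)^+}^{-1}V[t]/\sB_{(1/m)^-}^{-1}V[t]$. The fibre of this module at $t=1/m$ has dimension $N-N_m$.
\end{proof}

\begin{lm}\label{degeneration}
Let $X=e^J$ or $X=e^{tL}$.
\begin{enumerate}
\item $\Lambda_\lambda(X)$ has the same type as $\Lambda_\lambda(1)$.
\item In each degree, $\rk c_{\lambda,\lambda'}$ is at least the rank of $\overline\Lambda_\lambda(X)\to\overline\Lambda_{\lambda'}(X)$.
\item If $V\to\overline\Lambda_\lambda(X)$ is injective on the span of a set of Nakajima monomials, then so is $c_\lambda$.
\end{enumerate}
\end{lm}

\begin{proof}
Let a two-dimensional torus $\mathbb T$ scale each monomial according to its number of factors and the total degree of its arguments $\gamma$. It preserves degrees and commutes with $\sB_\lambda$. So conjugating $X$ by $\mathbb T$ changes none of the quantities in the statement. Conjugation fixes $K$, and rescales $J$ and $L$ independently.

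Let $Z\subset\mathcal G$ be the Zariski closure over $\C$ of the $\mathbb T$-conjugates of $GU$. It is irreducible, and its generic point is conjugate to $GU$. Setting $Q=0$, we see that $Z$ contains the value at any small $u\le0$ of the solution of
\[
\partial_uX=\big(tK(-e^u)+\alpha J+\beta tL\big)X,\qquad X(0)=1,
\]
for all $\alpha,\beta\ne0$. Let $u\to0$ with $(\alpha,\beta)=(v/u,1)$ or $(1,v/u)$. It follows that $Z$ contains $e^{vJ}$ and $e^{vtL}$ for all $v\in\C$.

The space $\Lambda_\lambda(X)^{\le d}$ is the kernel of a linear map depending algebraically on $X$. So the locus $Z^\circ\subset Z$ where all the $\Lambda_\lambda(X)$ have their generic type is open. It is $\mathbb T$-invariant and contains $1$. Therefore it contains $e^J$ and $e^{tL}$, which proves (1). Over $Z^\circ$ the $\overline\Lambda_\lambda(X)$ form graded vector bundles, and (2), (3) follow from lower semicontinuity of rank.
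\end{proof}

\subsection{Polynomial generators}
We now treat all $n$ at once. The inequality $j<k\lambda$ is read as $j<k/m$ for $\lambda=(1/m)^-$, and as $j\le k/m$ for $\lambda=(1/m)^+$.

Let $\sP=\C[p_1,p_2,\dots]$, with $p_k$ of weight $k$, and put $p(w)=\sum p_kw^k$. Regard $\sF$ as the ring of polynomial functions on sequences $(p_k)$ with values in the superalgebra $H^*(E)$, via $p_k(\gamma)=\int_E\gamma p_k$. For $f\in\sP$ put $f(\gamma)=\int_E\gamma f(p)$. In this way substitutions and derivations of $\sP$ act on $\sF$.

\begin{lm}\label{free}
If the differentials of $\varphi_k\in\sP$, $k\in I$, are linearly independent at a point $\xi$, then the $\varphi_k(\gamma)$, with $\gamma$ in a basis of $H^*(E)$, generate a free supercommutative subalgebra of $\sF$.
\end{lm}

\begin{proof}
By Poincar\'e duality their differentials are linearly independent at the point $\xi\cdot1$.
\end{proof}

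The operator $L$ comes from the derivation $p(w)\mapsto p\,\theta p$, where $\theta=w\partial_w$. Its flow is
\[
e^{sL}p_k=\frac1{ks}[w^k]\,e^{ks\,p(w)}.
\]
Indeed, since $[w^k]\theta=k[w^k]$, both $L$ and $\partial_s$ send the right side to $[w^k]\,p\,\theta p\,e^{ksp}$.

The Hopf pairing $\langle p_k(\alpha),p_l(\beta)\rangle=k\delta_{kl}\int_E\alpha\beta$ identifies $\sF$ with its graded dual, and the transpose of $J$ with $-L$. So the dual lattice of $\Lambda_\lambda(e^J)$ is $e^L\sB_\lambda\sF[t]$. Dualizing transposes the maps between the $\overline\Lambda_\lambda$, and preserves their ranks. We are thus led to two cases:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
&\text{lattice}&\tp_k&\beta_k&\deg p_k\\ \hline
\text{joining}&\Lambda_\lambda(e^J)^\vee&\frac1k[w^k]e^{kp(w)}&b_{k,\lambda}&1-k\\
\text{splitting}&\Lambda_\lambda(e^{tL})&\frac1{kt}[w^k]e^{ktp(w)}&1/b_{k,\lambda}&0
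\end{array}
\]
In each case the lattice is the $\C[t]$-algebra generated by the $\beta_k\tp_k(\gamma)$. The last column, together with $\deg t=1$, defines a degree function on $\sP(t)$. It is chosen so that, for $f$ of weight $k$, the difference $\deg f(\gamma)-\deg f$ depends only on $k$ and $\deg\gamma$. Put
\[
\A_\lambda=\C[t][\beta_k\tp_k: k\ge1]\subset\sP(t),\qquad e_k=\deg(\beta_kp_k).
\]

\begin{lm}\label{generators}
There are generators $g_k$ of $\A_\lambda$, of weight $k$ and degree $e_k$, with $g_k-\beta_k\tp_k\in\C[t][g_1,\dots,g_{k-1}]$. The monomials in the $g_k$, and those in the $g_k(\gamma)$, form adapted bases.
\end{lm}

\begin{proof}
The second assertion follows from the first. Indeed, these monomials are triangular in the monomials of the $p$'s, ordered by the number of factors, and the diagonal terms attain the full degree.

Suppose $g_1,\dots,g_{k-1}$ are constructed. Write $\beta_k\tp_k=\beta_kp_k+\sum r_\nu(t)g_\nu$, where $g_\nu=\prod g_{\nu_i}$ and $\nu\vdash k$ has at least two parts. Define $g_k$ by discarding the polynomial parts of the rational functions $r_\nu$, so that now $\deg r_\nu<0$. We must show that $\deg(r_\nu g_\nu)\le e_k$.

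In weight $k$, our bundle on the projective line is an extension of its indecomposable quotient by its decomposable part. Both ends have the same type as for $X=1$, the latter by induction. So does the middle term, by Lemma~\ref{degeneration}(1). Hence the dimensions of the spaces of sections are additive for every twist, and $\beta_kp_k(\pt)$ lifts to a lattice element of the same degree. This lift differs from $g_k(\pt)$ by a $\C[t]$-combination of decomposable monomials. Now $g_\nu(\pt)=\prod g_{\nu_i}(\pt)$ belongs to an adapted basis. So there are polynomials $s_\nu(t)$ with $\deg((r_\nu+s_\nu)g_\nu)\le e_k$. Since $\deg r_\nu\le\deg(r_\nu+s_\nu)$, we are done.
\end{proof}

Consider an inclusion $\A\subset\A'$ of two such algebras, with generators $g_k$ and $g'_l$. Write $g_k$ as a polynomial in $t$ and the $g'_l$. All its monomials have degree at most $e_k$. Let $\varphi_k$ be the sum of those that do not contain $t$ and have degree exactly $e_k$. The induced map of the reductions is then the algebra map $g_k(\gamma)\mapsto\varphi_k(\gamma)$. By Lemma~\ref{free}, we can bound its rank from below by computing the $d\varphi_k$ at a single point.

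\subsection{Joining case}

\begin{prop}\label{join}
For $m\ge2$, the rank of $c_{(1/m)^+}$ on $H^d(Y_n)$ is at least the coefficient of $x^ns^d$ on the right side of \eqref{product}.
\end{prop}

\begin{proof}
We use the inclusion $\A_{(1/m)^+}\subset\A_{0^+}=\sP[t]$, and the point $\xi$ given by $p(w)=w$. There $d\tp_l=[w^l]\,e^{lw}dp(w)$. Lagrange inversion gives $dp(w)=(1-w)\sum_l(we^{-w})^l\,d\tp_l$, that is,
\[
\frac{dp_i}i=\sum_{l\le i}\frac{(-l)^{i-l}}{l\,(i-l)!}\,d\tp_l.
\]
Fix $k$ with $m\nmid k$, and put $j=\lfloor k/m\rfloor$, so that $e_k=1-k+j$. Writing $y^{\underline i}=y(y-1)\cdots(y-i+1)$, define $a_0,\dots,a_j\in\C[t]$ by the following identity of polynomials in $y$:
\[
\sum_{i=0}^ja_i(t)\,(-y)^i\,(k-y)^{\underline{j-i}}=\prod_{i=1}^j(yt-i).
\]
The polynomial multiplying $a_i$ has degree $j$, and vanishes to order exactly $i$ at $y=0$. So the $a_i$ exist, $\deg a_i\le i$, and $a_0\ne0$. The covector
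\[
\zeta=\sum_{i=0}^ja_i\frac{dp_{k-j+i}}{k-j+i}
=\sum_{l\le k}\frac{(-l)^{k-j-l}}{l\,(k-l)!}\prod_{i=1}^j(lt-i)\;d\tp_l
\]
has degree at most $e_k$ by the first expression, where $\deg dp_i=1-i$. By the second expression, it is a $\C[t]$-combination of the $\beta_l\,d\tp_l$, $l\le k$, whose last coefficient is a nonzero constant.

The covector $dg_k$ at $\xi$ has these properties too. So for some constant $c\ne0$, the difference $dg_k-c\,\zeta$ is a $\C[t]$-combination of the $\beta_l\,d\tp_l$ with $l<k$. If it were nonzero, with largest index $l$, its $dp_l$-term would have degree at least $e_l$. But $e_l\ge e_{k-1}>e_k$, because $m\nmid k$. Hence $dg_k=c\,\zeta$, and $d\varphi_k$ at $\xi$ is a nonzero multiple of $dp_{k-j}$.

The map $k\mapsto k-\lfloor k/m\rfloor$ is injective on the non-multiples of $m$. So these differentials are independent, and by Lemma~\ref{free} the monomials in the $g_k(\gamma)$, $m\nmid k$, have independent images. The element $g_k(\gamma)$ is dual to a Floer class of degree $2d_k+2-\deg\gamma$, so these monomials are counted by \eqref{product}. Now apply Lemma~\ref{degeneration}(2).
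\end{proof}

\subsection{Splitting case}\label{sec:split}
Fix $r\ge1$, and let $g'_l$ be the generators of $\A'=\A_{(1/r)^-}$. Their degrees are $e'_l=-j$ for $jr<l\le(j+1)r$.

Let $f(w)$ be a polynomial of degree at most $r$ with $f(0)=1$, and let $\xi$ be the point $p(w)=\log f(w)$. The polynomial $\tp_l(\xi)=\frac1{lt}[w^l]f^{lt}$ vanishes at $t=i/l$ whenever $1\le i<l/r$. Hence every element of $\A'$ takes a value in $\C[t]$ at $\xi$. The $p_l(\xi)$ are constants, so $g'_l(\xi)$ has degree at most $e'_l$. Therefore
\begin{equation}\label{point}
\bar\xi=(g'_l(\xi))_{l\ge1}\quad\text{is a sequence of constants, which vanish for }l>r.
\end{equation}

\begin{prop}\label{split}
For $m=r+1$, the continuation map from slope $(1/m)^-$ to slope $(1/r)^-$ has rank at least $N_m$.
\end{prop}

\begin{proof}
Let $g_k$ be the generators of $\A=\A_{(1/m)^-}\subset\A'$, so that $e_k=-j$ for $jm<k\le(j+1)m$. Take $f=1+w^r$. By Lemmas~\ref{degeneration}(2) and~\ref{free}, it is enough to show that the $d\varphi_k$, $m\nmid k$, are independent at $\bar\xi$.

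A tangent vector at $\xi$ is a series $\sigma=\sum dp_i(\sigma)w^i$, and $d\tp_k(\sigma)=[w^k]\,\sigma f^{kt}$. Say that $\sigma$ has \emph{degree at most $j$} if its coefficients are polynomials in $t$ of degree at most $j$. Call it \emph{$\A$-integral} if $dg(\sigma)\in\C[t]$ for all $g\in\A$. This means that $b_{k,(1/m)^-}$ divides $d\tp_k(\sigma)$ for all $k$. Define $\A'$-integrality likewise.

For $a\ge1$ and $j\ge0$, define $\sigma_{a,j}$ by
\[
d\tp_k(\sigma_{a,j})=\frac{(kt-1)(kt-2)\cdots(kt-h)}{(h-j)!\;k^j}\qquad\text{for }k=a+rh,\ h\ge j,
\]
and $d\tp_k(\sigma_{a,j})=0$ for all other $k$. These vectors have three properties.

(i) \emph{$\sigma_{a,j}$ has degree at most $j$.} We have $\sigma_{a,0}=w^a/f$. The vector $\sigma_{a,j}$ arises from it by multiplying $d\tp_k$ by $h^{\underline j}/k^j$, which is a polynomial of degree $j$ in $1/k$. Dividing all $d\tp_k$ by $k$ raises the degree by at most one, because
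\[
\tfrac1k[w^k]\,(\theta\chi)f^{kt}=[w^k]\,\chi\,(1-t\,\theta f/f)\,f^{kt}
\]
for every series $\chi$ without constant term.

(ii) \emph{$\sigma_{a,j}$ is $\A'$-integral if $a\le r$, and $\A$-integral if $a\le j+m$.} These conditions give $k\le r(h+1)$, respectively $k\le m(h+1)$, for all $h\ge j$.

(iii) \emph{For $j\ge1$ we have}
\[
\sigma_{a,j}=\Big(t-\frac j{a+jr}\Big)\sigma_{a+r,j-1}-\frac a{a+jr}\,\sigma_{a+r,j}.
\]
Indeed, up to a common factor, the values of $d\tp_k$ on these three vectors are $kt-h$, $k$ and $h-j$.

Fix $j\ge0$, and consider the $r\times r$ matrix $dg_k(\sigma_{a,j})$, where $jm<k\le jm+r$ and $1\le a\le r$. For any $a\le j$, the value $dg_k(\sigma_{a+r,j-1})$ is a polynomial by (ii), and has negative degree by (i). So it vanishes, and by (iii) we may replace $a$ by $a+r$ at the cost of a nonzero constant independent of $k$. Repeating this, we reach the columns $j<a\le j+r$. For these, the first nonzero $d\tp_k(\sigma_{a,j})$ occurs at $k=a+jr$, which runs through $jm+1,\dots,jm+r$. Since $g_k$ is $\beta_k\tp_k$ plus a polynomial in the earlier $\tp_i$, the new matrix is triangular with nonzero diagonal. So the original matrix is invertible.

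Finally, expand $g_k$ in $t$ and the $g'_l$, and let $a\le r$. By \eqref{point}, a monomial can contribute to $dg_k(\sigma_{a,j})$ through a factor $g'_l$ only if it has the form $t^ig'_lg'_\nu$, with all parts of $\nu$ at most $r$. By (i) and (ii), $dg'_l(\sigma_{a,j})=0$ unless $e'_l\ge-j$. On the other hand $i+e'_l\le e_k=-j$. So only the monomials of $\varphi_k$ contribute, and
\[
dg_k(\sigma_{a,j})=\sum_{e'_l=-j}\frac{\partial\varphi_k}{\partial g'_l}(\bar\xi)\;dg'_l(\sigma_{a,j}).
\]
Hence the $d\varphi_k$ with $jm<k\le jm+r$ are independent at $\bar\xi$. By homogeneity they involve only the $dg'_l$ with $e'_l=-j$, so different values of $j$ use disjoint sets of coordinates.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For $\lambda<1/n$ we have $\Lambda_\lambda=V[t]$, so $\FF_\lambda=0$. Since $N_1=0$, Lemma~\ref{upper} gives $\FF_1=H^*(Y)$.

Let $m\ge2$, and let $I\subset HF^*(H_{(1/m)^+})$ be the image of the continuation map across $1/m$. It contains the image of $c_{(1/m)^+}$, and $\dim I\le N_m$ by Lemma~\ref{upper}. The lower bounds of Proposition~\ref{join} add up to $N_m$. So all of them are equalities, which is \eqref{product}, and $I$ is the image of $c_{(1/m)^+}$.

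By Proposition~\ref{split}, the continuation map to slope $(1/(m-1))^-$ is injective on $I$. Therefore $\FF_\lambda=\FF_{1/m}$ for $1/m\le\lambda<1/(m-1)$. Lastly, \eqref{product} gives
\begin{equation}\label{top}
\rk\big(H^{2n}(Y)/\FF_{1/m}\big)=\#\{\nu\vdash n:\text{ all parts of }\nu\text{ are less than }m\},
\end{equation}
so the filtration does jump at $1/m$ for each $1\le m\le n$.\qed

\section{Comparison with the $P=W$ and multiplicity filtrations}

De Cataldo, Hausel and Migliorini \cite{dCHM} computed the perverse filtration of $Y_n\to\C^n$, and matched it with the weight filtration of $\Hilb^n(\C^*\times\C^*)$. In our notation, $P_j$ is spanned by the monomials $\prod p_{k_i}(\gamma_i)$ with $\sum(k_i-1+\deg\gamma_i)\le j$. Equivalently, $P_{d-n+r}H^d(Y_n)$ is spanned by the monomials of degree $d$ with at most $r$ factors.

\begin{proof}[Proof of Theorem~\ref{comparison}]
By Lemma~\ref{degeneration}(3), the first claim may be checked in the splitting case, for the inclusion $\sP[t]\subset\A_{(1/r)^-}$. The map in question is a substitution $p_k\mapsto\varphi_k$. For the points $\xi=\log f$ of Section~\ref{sec:split}, \eqref{point} gives $p_k(\xi)=\varphi_k(\bar\xi)$, and $\bar\xi$ depends polynomially on $f$. So the map $f\mapsto\log f$ factors through $\varphi$, and this remains true for coefficients in $H^*(E)$.

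Let $v\in\sF$ be a nonzero element of the kernel, of weight $n\geq1$. As a function, it vanishes at all the points
\[
p(w)=\log(1+a_1w)+\dots+\log(1+a_rw),
\]
where the $a_i$ are variables in the superspace $H^*(E)$. Suppose that the longest monomials of $v$ have $l\le r$ factors. Set $a_i=0$ for $i>l$, and take the alternating sum over all ways of setting some of $a_1,\dots,a_l$ to zero. The result is the polarization of the longest part of $v$, evaluated at $\log(1+a_1w),\dots,\log(1+a_lw)$, and it must vanish.

However, the functions $a\mapsto\int_E\gamma a^k$, for $k\ge1$ and $\gamma$ in a basis, are linearly independent. To see this, separate them by homogeneity and differentiate at $a=1$. So their tensor products are independent as well, and the polarization is zero. This contradiction proves the first claim.

In degree $2n$ the monomials are $\prod p_{\nu_i}(\pt)$, so $\rk P_{n+m-1}H^{2n}$ counts the partitions of $n$ with fewer than $m$ parts. Transposing partitions shows that this equals \eqref{top}. Together with the first claim for $r=m-1$, this gives the direct sum. The case $m=1$ is $\FF_1=H^*(Y)$.
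\end{proof}

In particular, $\rk\Gr^\FF_{1/m}H^{2n}=\rk\Gr^P_{n+m}H^{2n}$ for all $m$. This is the form in which the rank-wise agreement of $\FF$ and $P$, found in \cite{SZ} for Painlev\'e VI, persists for $Y_n$.

\begin{remark}
The agreement with the multiplicity filtration does not persist. By \cite{MZ}, the component of the nilpotent cone attached to $F_\nu$ has multiplicity $n!/\prod\nu_i!$ in our labelling. So $\MM$ first jumps at $1/n!$, and $\rk\MM_\lambda=\rk\FF_\lambda H^{2n}$ holds for all $\lambda$ exactly when $n\le2$. For $n=4$ there are five distinct multiplicities but only four jumps of $\FF$, so reparametrizing $\lambda$ does not restore the equality.
\end{remark}

It would be interesting to carry out the same computation for $\Hilb^n(\M_\Gamma)$ with $\Gamma\ne0$. Our argument closes because, at every slope where $\FF$ jumps, the whole image of the continuation map across that slope comes from ordinary cohomology. We do not expect this to hold for the other families, where a further upper bound would then be needed.

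\end{document}
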